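\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Spec}{Spec}

\title{Transport of phase space mass and spectral estimates for
non-selfadjoint operators with double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
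\maketitle

\noindent
{\bf Abstract}: We give short proofs of two theorems of Hitrik and Pravda-Starov
on non-selfadjoint semiclassical operators with double characteristics: the
complete expansion of the eigenvalues of size $\Oc(h)$, and the subelliptic
resolvent estimate in a fixed neighborhood of the origin. Both follow from an
$L^1$ bound for the derivative of the Husimi density of a quasimode along the
Hamilton flow of the imaginary part of the symbol. No weight function or complex
deformation of the phase space is needed. The resolvent estimate is obtained
without the sector condition assumed originally. We also correct the
denominator of the fractional exponents in the eigenvalue expansion, and show by
an example that the correction is necessary.

\tableofcontents

\section{Introduction}

This paper deals with a semiclassical operator $P$ on $\R^n$ whose principal
symbol $p_0$ has a non-negative real part, vanishing only at finitely many
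points, where $p_0$ has a double zero. Following the work of H\'erau,
Sj\"ostrand and Stolk~\cite{HSS} on the Kramers-Fokker-Planck equation, Hitrik
and Pravda-Starov~\cite{HP2,HP3} showed that the behavior of $P$ near the
spectral value $0$ is governed by the quadratic parts of $p_0$ at these points,
even when those are only partially elliptic. There are two main theorems
in~\cite{HP3}. The first expands the eigenvalues in a disc $D(0,Ch)$. The second
is an estimate
$$
h^{\frac{2k_0}{2k_0+1}}|z|^{\frac{1}{2k_0+1}}\norm{u}\leq \Oc(1)\norm{(P-z)u}
$$
for $z$ outside such a disc and to the left of a parabolic curve.

The two original proofs are different, and each rests on substantial earlier
work. The first solves a Grushin problem in weighted spaces of holomorphic
functions, using the deformation of the phase space built in~\cite{HP2}, the
theory of quadratic operators of~\cite{HP1}, and Section~11 of~\cite{HSS}. The
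second combines the weight functions of~\cite{PS} with the Wick calculus and a
second microlocalization. The recent work of Malkov~\cite{Ma}, which proves
resolvent estimates for $\Re z\leq\Oc(h)$ and allows larger zero sets of
$\Re p_0$ than we do, also relies on exponential weights on the FBI transform
side.

We shall derive both theorems from one elementary observation. Let $\rho$ be the
Husimi density of a normalized quasimode of $P$. Then both $(\Re p_0)\rho$ and
$hH_{\Im p_0}\rho$ are small in $L^1$. The first fact says that there is little
mass where $\Re p_0$ is large, and the second that the mass is almost preserved
by the flow of $H_{\Im p_0}$. So there is little mass at the points which this
flow carries quickly to where $\Re p_0$ is large. By polynomial interpolation,
it is enough to look at $2k_0+1$ equally spaced times. This gives the resolvent
estimate. It also gives a compactness property, which reduces the study of the
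eigenvalues to formal perturbation theory.

\subsection{Notation and facts about quadratic operators}

We write $X=(x,\xi)\in\R^{2n}$ and
$H_b=\partial_\xi b\cdot\partial_x-\partial_xb\cdot\partial_\xi$. The Weyl
quantizations are denoted by $\Op(a)=a^w(x,hD_x)$ and $a^w=a^w(x,D_x)$. Norms
are $L^2$ norms, scalar products are linear in the first argument, and
$\Sc=\Sc(\R^n)$.

Let $q$ be a complex quadratic form on $\R^{2n}$ with $\Re q\geq0$. Its Hamilton
map $F$ is defined by $q(X;Y)=\sigma(X,FY)$, where $q(\cdot\,;\cdot)$ is the
polarization of $q$ and $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. Thus
the flow of $H_{\Im q}$ is $e^{2t\Im F}$. Put
\begin{equation}\label{Sk}
S^{(k)}=\R^{2n}\cap\bigcap_{l=0}^{k}\Ker\big[\Re F(\Im F)^l\big].
\end{equation}
The space $S=S^{(2n-1)}$ is the singular space of~\cite{HP1}, and $q$ is called
elliptic along $S$ if $q(X)\neq0$ for $0\neq X\in S$.

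We give $q^w$ its maximal domain $\{u\in L^2:q^wu\in L^2\}$. The only property
of $q^w$ that we borrow is the following, valid whenever $\Re q\geq 0$: the
space $\Sc$ is a core for $q^w$, and $q^w+1$ is invertible
\cite[Section~4]{Ho}. When $q$ is elliptic along $S$, we shall see that $q^w$
has compact resolvent. Its eigenvalues are computed in
\cite[Theorem~1.2.2]{HP1}. They are the sums
$\sum_\mu(r_\mu+2k_\mu)(-i\mu)$, $k_\mu\in\N$, where $\mu$ runs over the
eigenvalues of $F$ with $\Im\mu>0$ or $-i\mu\in q(S)\setminus\{0\}$, and $r_\mu$
is the algebraic multiplicity of $\mu$. This formula makes
Theorem~\ref{theo1} explicit, but is not used in its proof.

\subsection{Statement of the main results}

Let $m\geq1$ be a smooth order function, so that
$m(X)\leq \Oc(1)\langle X-Y\rangle^{N_0}m(Y)$ for some $N_0$. Let $S(m)$ be the
class of smooth functions all of whose derivatives are $\Oc(m)$, and suppose
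that $m\in S(m)$. We consider
$$
P=\Op\big(P(\cdot\,;h)\big),\qquad
P(X;h)\sim\sum_{i\geq0}h^ip_i(X)\ \text{ in }S(m),
$$
with the domain $H(m)=\Op(m)^{-1}L^2$, for $h>0$ small. We assume throughout
that
\begin{equation}\label{A1}
\Re p_0\geq0,\qquad \Re p_0(X)\geq m(X)/\Oc(1)\ \text{ for $|X|$ large},
\end{equation}
and that
\begin{equation}\label{A2}
(\Re p_0)^{-1}(0)=\{X_1,\dots,X_N\},\qquad
p_0(X_j+Y)=q_j(Y)+\Oc(|Y|^3),
\end{equation}
where the $q_j$ are quadratic forms. Then $\Re q_j\geq0$, and we attach to $q_j$
the spaces $S_j^{(k)}$ and $S_j$ as above. It is standard that $\Sc$ is dense in
$H(m)$, and that $P-z:H(m)\to L^2$ is Fredholm of index $0$ for $z$ and $h$
small, being a compact perturbation of an invertible elliptic operator. For this,
and for the composition and $L^2$ boundedness theorems in the classes $S(m)$, we
refer to \cite[Chapters~7--8]{DS} and \cite{DSZ}.

\begin{theo}\label{theo1}
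Assume \eqref{A1} and \eqref{A2}, and let each $q_j$ be elliptic along $S_j$.
List the eigenvalues $\lambda_{j,k}$ of $q_j^w$ with their algebraic
multiplicities, and denote by $N_{j,k}$ the multiplicity of $\lambda_{j,k}$. Let
$C>0$ differ from all the numbers $|\lambda_{j,k}+p_1(X_j)|$. For $h$ small
enough, the spectrum of $P$ in $D(0,Ch)$, counted with algebraic multiplicity,
consists of one eigenvalue $z_{j,k}$ for each pair $(j,k)$ with
$|\lambda_{j,k}+p_1(X_j)|<C$. It has a complete expansion
\begin{equation}\label{exp}
z_{j,k}\sim h\Big(\lambda_{j,k}+p_1(X_j)
+\sum_{l\geq1}\lambda_{j,k,l}\,h^{l/\nu_{j,k}}\Big),
\end{equation}
where $\nu_{j,k}$ is an integer with $1\leq\nu_{j,k}\leq N_{j,k}$.
\end{theo}

\noindent
{\it Remark.} In \cite[Theorem~1.1]{HP3} (we quote the arXiv version), the
expansion is written with $N_{j,k}$ in place of $\nu_{j,k}$. The two statements
agree when $N_{j,k}\leq2$. In general, Puiseux's theorem, on which both proofs
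end, gives a denominator which is at most $N_{j,k}$ but need not divide it. The
printed form can indeed fail: Subsection~\ref{example} gives a selfadjoint
example with $N_{j,k}=3$ and a non-zero term $h^{1/2}$. One may always use the
denominator $N_{j,k}!$.

\begin{theo}\label{theo2}
Assume \eqref{A1} and \eqref{A2}, and let $S_j=\{0\}$ for all $j$. Let $k_0$ be
the least integer such that $S_j^{(k_0)}=\{0\}$ for all $j$. If $C_0>0$ is small
enough, there are $h_0>0$, $C\geq1$ and $c_0>0$ such that
\begin{equation}\label{sub}
h^{\frac{2k_0}{2k_0+1}}|z|^{\frac{1}{2k_0+1}}\norm{u}\leq c_0\norm{(P-z)u}
\end{equation}
whenever $0<h\leq h_0$, $u\in H(m)$, and
\begin{equation}\label{Omega}
Ch\leq|z|\leq C_0,\qquad
\Re z\leq\frac1C\,h^{\frac{2k_0}{2k_0+1}}|z|^{\frac{1}{2k_0+1}}.
\end{equation}
\end{theo}

\noindent
{\it Remark.} In \cite[Theorem~1.2]{HP3} it is also required that
$p_0(X_j+Y)-q_j(Y)$, for small $Y$, belong to a closed sector contained in
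$\{\Re z>0\}\cup\{0\}$. The same condition appears in the account given
in~\cite{PP}. Hitrik and Pravda-Starov suggested that it might be only
technical, and Theorem~\ref{theo2} confirms this.

\medskip
Several of the ideas below are borrowed. The action of a pseudodifferential
operator on wave packets, as in (\ref{conj}), goes back to C\'ordoba and
Fefferman~\cite{CF}; see Tataru~\cite{Ta} for symbols with bounded second
derivatives. Lemma~\ref{transport} is closely related, by duality, to Lerner's
composition formula in the Wick calculus~\cite{Ler}, which is used
in~\cite{HP3}. Carrying mass along a flow into a damped region is the familiar
argument with defect measures, as in Lebeau~\cite{Leb}. The use of $\Re p_0$
along the flow of $H_{\Im p_0}$ is central to \cite{DSZ,HSS,HHS,HP1}, and short
time versions of it appear in Sj\"ostrand~\cite{Sj}. The formal series of
Section~\ref{reduction} belong to the harmonic approximation of
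Simon~\cite{Si} and Helffer and Sj\"ostrand~\cite{HeSj}, and the last step,
through a determinant and Puiseux series, follows \cite[Section~11.5]{HSS}. The
simplification offered here is that the $L^1$ bound, used at finitely many
times, replaces all the constructions of weights. None of the results
of~\cite{HSS,HP1,HP2,HP3,PS} is used in the proofs.

Section~\ref{mass} contains the main estimate. Section~\ref{quad} applies it to
quadratic operators, and Theorem~\ref{theo1} is proved in
Section~\ref{reduction}. Section~\ref{last}, which depends only on
Section~\ref{mass}, proves Theorem~\ref{theo2}. The few facts on wave packets
that we need are checked in the appendix.

\section{Estimates for the mass in phase space}\label{mass}

For $X=(x,\xi)$ and $0<h\leq1$, let $U_X$ be the unitary operator
\begin{equation}\label{UX}
U_X\theta(y)=h^{-n/4}e^{i\xi\cdot(y-x/2)/h}\,\theta\Big(\frac{y-x}{\sqrt h}\Big).
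\end{equation}
A change of variables shows that
\begin{equation}\label{cov}
U_X^*\,\Op(p)\,U_X=p(X+\sqrt h\,\cdot\,)^w.
\end{equation}
Let $W_\theta u(X)=(2\pi h)^{-n/2}\langle u,U_X\theta\rangle$. We fix
$\phi(y)=\pi^{-n/4}e^{-y^2/2}$ and put
$$
Wu=W_\phi u,\qquad
W_1u=\big(W_{y_1\phi}u,\dots,W_{y_n\phi}u,W_{D_1\phi}u,\dots,W_{D_n\phi}u\big).
$$
The Husimi density of $u$ is $\rho=|Wu|^2$. By (\ref{iso}), we have
$\int\rho\,dX=\norm{u}^2$ and $\norm{W_1u}\leq\Oc(1)\norm{u}$.

\subsection{The transport inequality}

Let $p=a+ib$ be smooth, with $a\geq0$ and $b$ real, and suppose that all the
derivatives of $p$ of order at least two are bounded. For $u\in\Sc$ and
$z\in\C$, set
\begin{equation}\label{N}
f=(\Op(p)-z)u,\qquad
\Nc=\norm{f}\norm{u}+\big(h+(\Re z)_+\big)\norm{u}^2 .
\end{equation}
The constants in this section do not depend on $u$, $z$ or $h$.

By Taylor's formula,
$p(X+\sqrt hY)=p(X)+\sqrt h\,p'(X)\cdot Y+h\,\omega_X(Y)$, where $\omega_X$ is
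bounded in $S(\langle Y\rangle^2)$ uniformly in $X$ and $h$. Hence (\ref{cov})
gives
\begin{equation}\label{conj}
Wf=(p-z)Wu+\sqrt h\,p'\cdot W_1u+h\,W_2u,
\end{equation}
with $W_2u(X)=W_{\theta_X}u(X)$ and $\theta_X=\overline{\omega}_X^{\,w}\phi$. The
functions $\theta_X$ form a bounded subset of $\Sc$, so
$\norm{W_2u}\leq\Oc(1)\norm{u}$ by Lemma~\ref{window}.

\begin{lemma}\label{transport}
We have
$\displaystyle\int a\rho\,dX+h\int|H_b\rho|\,dX\leq\Oc(1)\,\Nc$.
\end{lemma}

\begin{proof}
Multiply (\ref{conj}) by $\overline{Wu}$ and take the real part. By
(\ref{deriv}), the term containing $b'$ is $\frac h2H_b\rho$, so that
$$
(a-\Re z)\rho+\frac h2H_b\rho
=\Re\Big[\big(Wf-\sqrt h\,a'\cdot W_1u-hW_2u\big)\overline{Wu}\Big].
$$
Since $a\geq0$ has a bounded Hessian, $|a'|^2\leq\Oc(1)a$. Therefore
$\sqrt h\,|a'||W_1u||Wu|\leq\frac12a\rho+\Oc(h)|W_1u|^2$, and
\begin{equation}\label{ptw}
\Big|(a-\Re z)\rho+\frac h2H_b\rho\Big|\leq\frac12a\rho+g,\qquad
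\int g\,dX\leq\norm{f}\norm{u}+\Oc(h)\norm{u}^2,
\end{equation}
for some $g\geq0$. As $\rho$ is a Schwartz function and $H_b$ is divergence free,
$\int H_b\rho\,dX=0$. Integration of (\ref{ptw}) thus gives
$$
\frac12\int a\rho\,dX-\Re z\,\norm{u}^2\leq\int g\,dX .
$$
Hence $\int a\rho\,dX$ and $|\Re z|\norm{u}^2$ are both $\Oc(\Nc)$. Returning to
(\ref{ptw}), we find that $h\int|H_b\rho|\,dX$ is $\Oc(\Nc)$ as well.
\end{proof}

The vector field $H_b$ is Lipschitz, and its flow $\Phi_t$ preserves the Lebesgue
measure. Thus
$\norm{\rho\circ\Phi_{-t}-\rho}_{L^1}\leq t\norm{H_b\rho}_{L^1}$ for $t\geq0$.
With Chebyshev's inequality, Lemma~\ref{transport} then gives, for all $s>0$,
\begin{equation}\label{cheb}
\int_{\{a\circ\Phi_t\geq s\}}\rho\,dX
=\int_{\{a\geq s\}}\rho\circ\Phi_{-t}\,dX
\leq\Oc(1)\Big(\frac1s+\frac th\Big)\Nc .
\end{equation}

\subsection{The real part along the flow}

Fix $\chi\in C_0^\infty(\R^{2n};[0,1])$ equal to $1$ near $X_1,\dots,X_N$. We
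shall apply (\ref{cheb}) to two kinds of symbols, each accompanied by a function
$d$:
\begin{itemize}
\item[(I)] $p=\chi p_0+1-\chi$ and $d(X)=\min(1,|X-X_1|,\dots,|X-X_N|)$;
\item[(II)] $p=q_j$ for some $j$, and $d(X)=|X|$.
\end{itemize}
In both cases $p$ and all the $H_b^la$ vanish to second order on $d^{-1}(0)$, and
this set is fixed by the flow. Consequently, for $l\in\N$ and bounded $t$,
\begin{equation}\label{size}
|p|+|H_b^la|\leq\Oc_l(1)\,d^2,\qquad |p'|\leq\Oc(1)\,d,\qquad
d\circ\Phi_t\leq\Oc(1)\,d .
\end{equation}
Case (I) is related to $P$ as follows.

\begin{lemma}\label{bounded}
In case {\rm(I)}, if $|z|\leq C_0$ with $C_0$ small enough, then
$$
\norm{(\Op(p)-z)u}\leq\Oc(1)\big(\norm{(P-z)u}+h\norm{u}\big),\qquad u\in H(m).
$$
\end{lemma}

\begin{proof}
On the support of $1-\chi$ we have $|p_0-z|\geq m/\Oc(1)$. So
$e=\chi+(1-\chi)(1-z)/(p_0-z)$ is bounded in $S(1/m)\subset S(1)$, and
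$e\,(p_0-z)=p-z$. It follows that $\Op(e)(P-z)=\Op(p)-z+\Oc_{L^2\to L^2}(h)$.
\end{proof}

Next we express the assumptions on the singular spaces in terms of
$$
\Theta_k=\sum_{l=0}^{2k}|H_b^la| .
$$

\begin{lemma}\label{brackets}
In cases {\rm(I)} and {\rm(II)}, we have $|p|+\Theta_{2n-1}\geq d^2/\Oc(1)$ under
the assumptions of Theorem~\ref{theo1}, and $\Theta_{k_0}\geq d^2/\Oc(1)$ under
those of Theorem~\ref{theo2}.
\end{lemma}

\begin{proof}
In case (II), write $a(X)=|GX|^2$ with $G$ real and symmetric. Then $G$ and
$\Re F$ have the same real kernel. If $\Theta_k(X)=0$, then
$|Ge^{2t\Im F}X|^2=\Oc(|t|^{2k+1})$ as $t\to0$. Hence $G(\Im F)^lX=0$ for
$l\leq k$, that is, $X\in S_j^{(k)}$. So the left hand side of each inequality
vanishes only at $0$, and we conclude by homogeneity.

In case (I), we have
$H_b^la(X_j+Y)=H_{\Im q_j}^l\Re q_j(Y)+\Oc(|Y|^3)$, so the inequalities near
$X_j$ follow from case (II). Away from these points, $\Theta_k\geq a\geq1/\Oc(1)$.
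\end{proof}

\begin{lemma}\label{sample}
Given $k\in\N$ and $c>0$, there are $T_0\in(0,1]$ and $c'>0$ such that
$\Theta_k(X)\geq c\,d(X)^2$ implies
$$
\max_{l=0,1,\dots,2k}a(\Phi_{lT}X)\geq c'\,T^{2k}d(X)^2,\qquad 0<T\leq T_0 .
$$
\end{lemma}

\begin{proof}
By (\ref{size}), for $0\leq s\leq2k$ and $T\leq1$,
$$
a(\Phi_{sT}X)=\sum_{i=0}^{2k}\frac{T^iH_b^ia(X)}{i!}\,s^i
+\Oc\big(T^{2k+1}d(X)^2\big).
$$
The coefficients of a polynomial of degree at most $2k$ are controlled by its
values at $0,1,\dots,2k$. Thus
$T^{2k}\Theta_k(X)\leq\Oc(1)\max_la(\Phi_{lT}X)+\Oc(T^{2k+1}d(X)^2)$, and the
last term is absorbed when $T$ is small.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{main}
Consider case {\rm(I)} or {\rm(II)}, and fix $k\in\N$ and $c>0$. For $r\geq h$,
put $\mu=h^{\frac{2k}{2k+1}}r^{\frac1{2k+1}}$ and
$$
A=\{d^2\geq r,\ \Theta_k\geq c\,d^2\},\qquad B=\{|p-z|\geq c\,(r+d^2)\}.
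$$
Then, uniformly in $r$,
\begin{equation}\label{maineq}
\int_{A\cup B}\rho\,dX\leq
\Oc(1)\Big(\frac{\Nc}{\mu}+\Big(\frac hr\Big)^{1/2}\norm{u}^2\Big).
\end{equation}
\end{prop}

\begin{proof}
Take $T=T_0(h/r)^{1/(2k+1)}$ and $s=c'T^{2k}r$, so that $1/s$ and $T/h$ are both
$\Oc(1/\mu)$. By Lemma~\ref{sample}, the $2k+1$ sets
$\{a\circ\Phi_{lT}\geq s\}$ cover $A$. Hence
$\int_A\rho\,dX\leq\Oc(\Nc/\mu)$ by (\ref{cheb}).

On $B$ we divide (\ref{conj}) by $p-z$. Since $|p'|\leq\Oc(d)$ and
$d/(r+d^2)\leq r^{-1/2}$, we get
$$
|Wu|\leq\Oc(1)\Big(\frac{|Wf|}{r}
+\Big(\frac hr\Big)^{1/2}\big(|W_1u|+|W_2u|\big)\Big).
$$
Multiply by $|Wu|$, integrate over $B$, and use that $\mu\leq r$.
\end{proof}

By density, (\ref{maineq}) holds for all $u\in L^2$ in case (I), and for all $u$
in the domain of $q_j^w$ in case (II) with $h=1$. The same is true of the next
estimate.

\begin{cor}\label{tight}
Under the assumptions of Theorem~\ref{theo1}, in cases {\rm(I)} and {\rm(II)}, we
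have for all $R\geq1$,
$$
\int_{\{d^2\geq Rh\}}\rho\,dX\leq\Oc(1)\,R^{-\frac1{4n-1}}
\Big(\frac1h\norm{\Op(p)u}\norm{u}+\norm{u}^2\Big).
$$
\end{cor}

\begin{proof}
Take $z=0$, $k=2n-1$ and $r=Rh$, so that $\mu=hR^{1/(4n-1)}$. If $c$ is small
enough, Lemma~\ref{brackets} shows that $A\cup B$ contains $\{d^2\geq r\}$.
\end{proof}

\section{Regularity of eigenfunctions in the quadratic case}\label{quad}

\begin{prop}\label{schwartz}
Let $q=q_j$ be elliptic along its singular space. Then $q^w$ has compact
resolvent. If $u\in L^2$, $\lambda\in\C$ and $(q^w-\lambda)u\in\Sc$, then
$u\in\Sc$. In particular, the generalized eigenfunctions of $q^w$ belong to $\Sc$.
\end{prop}

\begin{proof}
We take $h=1$. Let $u_i$ tend weakly to $0$ in the domain of $q^w$, equipped with
the graph norm. Then $Wu_i\to0$ pointwise and boundedly, so the mass of $u_i$ in
$\{|X|^2<R\}$ tends to $0$. The remaining mass is $\Oc(R^{-1/(4n-1)})$ by
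Corollary~\ref{tight}. Hence $\norm{u_i}\to0$. The domain is therefore compactly
embedded in $L^2$, and the resolvent is compact.

Let $\mathcal H_k$ be the span of the Hermite functions $\phi_\alpha$ with
$|\alpha|=k$, and let $v_{\leq K}$ be the orthogonal projection of $v$ on
$\bigoplus_{k\leq K}\mathcal H_k$. By compactness of the embedding, for each
$\eps>0$ there is a $K$ such that
\begin{equation}\label{ehr}
\norm{v}\leq\norm{v_{\leq K}}+\eps\big(\norm{(q^w-\lambda)v}+\norm{v}\big)
\end{equation}
for all $v$ in the domain. Fix $s>0$. For $\ell\geq1$, let $\Lambda$ act on
$\mathcal H_k$ as multiplication by $w_k=\min(1+k,\ell)^s$. The operator
$\Lambda-\ell^s$ has finite rank and a kernel in the Schwartz class, so $\Lambda$
preserves the domain.

In terms of creation and annihilation operators, $q^w$ is a sum of three
operators which send $\mathcal H_k$ into $\mathcal H_{k-2}$, $\mathcal H_k$ and
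$\mathcal H_{k+2}$, with norms $\Oc(1+k)$. Since
$|w_{k\pm2}-w_k|\leq\Oc_s(1)\,w_k/(1+k)$, we obtain
$\norm{[q^w,\Lambda]u}\leq C_s\norm{\Lambda u}$, with $C_s$ independent of
$\ell$. Apply (\ref{ehr}) to $v=\Lambda u$, with $\eps(C_s+1)=1/2$. This gives
$$
\tfrac12\norm{\Lambda u}\leq(1+K)^s\norm{u}+\eps\norm{\Lambda(q^w-\lambda)u} .
$$
The right hand side is bounded as $\ell\to\infty$, because
$(q^w-\lambda)u\in\Sc$. As $s$ is arbitrary, the Hermite coefficients of $u$
decrease rapidly, and $u\in\Sc$.
\end{proof}

\section{Reduction to a finite matrix}\label{reduction}

In this section we make the assumptions of Theorem~\ref{theo1}, and write
$$
L=h^{-1}P,\qquad U_j=U_{X_j},\qquad Q_j=q_j^w+p_1(X_j).
$$
Let $Q=\bigoplus_jQ_j$, acting on $L^2(\R^n)^N$, and let
$\mathcal Ju=(U_1^*u,\dots,U_N^*u)$. By (\ref{cov}) and Taylor's formula, for
every $K\geq1$ and $\psi\in\Sc$,
\begin{equation}\label{taylor}
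U_j^*LU_j\psi=\sum_{l<K}h^{l/2}Q_{j,l}\psi+\Oc_{L^2}(h^{K/2}),\qquad
Q_{j,l}=\sum_{|\alpha|+2i=l+2}\frac{\partial^\alpha p_i(X_j)}{\alpha!}(Y^\alpha)^w .
\end{equation}
Indeed, the symbol of the remainder is $\Oc(h^{K/2})$ in $S(\langle Y\rangle^{K'})$
for some $K'$. The same expansion holds for the formal adjoints. Notice that
$Q_{j,0}=Q_j$, and that the symbol of $Q_{j,l}$ has the parity of $l$.

\subsection{Localization and counting of the eigenvalues}

\begin{lemma}\label{limit}
Let $h\to0$ along a sequence, and let $u_h\in H(m)$ be such that $\norm{u_h}$ and
$\norm{Lu_h}$ are bounded. Suppose that $\mathcal Ju_h\rightharpoonup v$ weakly.
Then $v$ is in the domain of $Q$, and $\mathcal JLu_h\rightharpoonup Qv$. If
$v=0$, then $\norm{u_h}\to0$.
\end{lemma}

\begin{proof}
For $\psi\in\Sc$, the adjoint form of (\ref{taylor}) gives
$$
\langle U_j^*Lu_h,\psi\rangle=\langle U_j^*u_h,U_j^*L^*U_j\psi\rangle
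\longrightarrow\langle v_j,Q_j^*\psi\rangle .
$$
Since $U_j^*Lu_h$ is bounded in $L^2$, the first assertion follows.

Let $v=0$, let $\rho_h$ be the Husimi density of $u_h$, and let $d$ be as in case
(I). By (\ref{group}) and dominated convergence, for fixed $R$ and $Rh\leq1$,
$$
\int_{\{d^2<Rh\}}\rho_h\,dX\leq(2\pi)^{-n}\sum_j\int_{|Y|^2<R}
|\langle U_j^*u_h,\tau_Y\phi\rangle|^2\,dY\longrightarrow0 .
$$
The remaining mass is $\Oc(R^{-1/(4n-1)})$, by Lemma~\ref{bounded} and
Corollary~\ref{tight}. Letting $R\to\infty$, we get $\norm{u_h}\to0$.
\end{proof}

This gives at once the resolvent bound first proved in~\cite{HP2}.

\begin{prop}\label{resolvent}
Let $Z\subset\C\setminus\Spec(Q)$ be compact. For $h$ small enough,
$(L-z)^{-1}$ exists and is $\Oc(1)$ on $L^2$, uniformly for $z\in Z$.
\end{prop}

\begin{proof}
By the Fredholm property, it suffices to show that
$\norm{u}\leq\Oc(1)\norm{(L-z)u}$. If this fails, there are sequences $h\to0$,
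$z_h\to z\in Z$ and $u_h$, with $\norm{u_h}=1$, $\norm{(L-z_h)u_h}\to0$ and
$\mathcal Ju_h\rightharpoonup v$. By Lemma~\ref{limit}, $Qv=zv$ and $v\neq0$,
which is impossible.
\end{proof}

Fix now an eigenvalue $\lambda$ of $Q$, and a circle $\gamma$ centered at
$\lambda$ whose closed disc contains no other eigenvalue of $Q$. Introduce the
Riesz projections
$$
\Pi=\frac1{2\pi i}\int_\gamma(z-L)^{-1}dz,\qquad
\pi=\bigoplus_j\pi_j=\frac1{2\pi i}\int_\gamma(z-Q)^{-1}dz,
$$
and put $E=\Ran\pi=\bigoplus_jE_j$. By Proposition~\ref{resolvent}, $\Pi$ and
$L\Pi$ are $\Oc(1)$ on $L^2$.

\begin{lemma}\label{rank}
For $h$ small enough, $\dim\Ran\Pi\leq\dim E$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $h\to0$, there are unit vectors $u_h\in\Ran\Pi$ with
$\mathcal Ju_h\perp E$ and $\mathcal Ju_h\rightharpoonup v$. Then $v\perp E$.
Moreover $v\neq0$ by Lemma~\ref{limit}, since $Lu_h=L\Pi u_h$ is bounded.

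For $z\in\gamma$, the same lemma applies to $w_h=(z-L)^{-1}u_h$, and shows that
every weak limit point $w$ of $\mathcal Jw_h$ satisfies $(z-Q)w=v$. Hence
$\mathcal J(z-L)^{-1}u_h\rightharpoonup(z-Q)^{-1}v$, boundedly on $\gamma$.
Integrating over $\gamma$ and using $\Pi u_h=u_h$, we get $v=\pi v\in E$. This is
a contradiction.
\end{proof}

\subsection{The formal problem}

\begin{lemma}\label{formal}
For each $j$ there are linear maps $V_{j,l}:E_j\to\Sc$ and $M_{j,l}:E_j\to E_j$,
where $V_{j,0}$ is the inclusion and $M_{j,0}=Q_j|_{E_j}$, such that
\begin{equation}\label{formaleq}
\Big(\sum_l\eps^lQ_{j,l}\Big)\Big(\sum_l\eps^lV_{j,l}\Big)
=\Big(\sum_l\eps^lV_{j,l}\Big)\Big(\sum_l\eps^lM_{j,l}\Big)
\end{equation}
as formal series in $\eps$. The determinant $\det(z-\sum_l\eps^lM_{j,l})$ contains
only even powers of $\eps$.
\end{lemma}

\begin{proof}
We drop the index $j$. By Proposition~\ref{schwartz}, $E\subset\Sc$, and the
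inverse $\mathcal R$ of $Q-\lambda$ on $\Ker\pi$ preserves $\Sc\cap\Ker\pi$. At
order $l\geq1$, the equation (\ref{formaleq}) reads
$$
(Q-\lambda)V_l-V_l(M_0-\lambda)-V_0M_l=F_l,\qquad
F_l=\sum_{i=1}^{l-1}V_{l-i}M_i-\sum_{i=1}^{l}Q_iV_{l-i}.
$$
It is solved by
\begin{equation}\label{rec}
M_l=-\pi F_l,\qquad
V_l=\sum_{s\geq0}\mathcal R^{s+1}(1-\pi)F_l\,(M_0-\lambda)^s ,
\end{equation}
where the sum is finite because $M_0-\lambda$ is nilpotent.

The reflection $I\psi(y)=\psi(-y)$ satisfies $IQ_lI=(-1)^lQ_l$, and so commutes
with $\pi$ and $\mathcal R$. By induction, (\ref{rec}) gives $IV_lI=(-1)^lV_l$ and
$IM_lI=(-1)^lM_l$. Thus changing $\eps$ into $-\eps$ conjugates
$\sum\eps^lM_l$ by $I$, and leaves the determinant unchanged.
\end{proof}

\begin{prop}\label{matrix}
Let $K\geq1$ and $M=\bigoplus_j\sum_{l<K}h^{l/2}M_{j,l}$. For $h$ small enough,
$L|_{\Ran\Pi}$ is similar to an endomorphism of $E$ of the form $M+\Oc(h^{K/2})$.
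\end{prop}

\begin{proof}
Define $V:E\to\Sc$ by $Ve=\sum_jU_j\sum_{l<K}h^{l/2}V_{j,l}e_j$. By
(\ref{taylor}) and (\ref{formaleq}), we have $LV-VM=\Oc(h^{K/2})$. By
(\ref{group}), $\langle U_ie_i,U_je_j\rangle\to0$ when $i\neq j$, so
$\norm{Ve}\geq\frac12\norm{e}$ for small $h$. The eigenvalues of $M$ tend to
$\lambda$. We may therefore integrate the identity
$$
(z-L)^{-1}V-V(z-M)^{-1}=(z-L)^{-1}(LV-VM)(z-M)^{-1}
$$
over $\gamma$, and obtain $\Pi V-V=\Oc(h^{K/2})$. It follows that
$\Pi V:E\to\Ran\Pi$ is bounded from below, uniformly in $h$. By Lemma~\ref{rank}
it is bijective. Finally, $L\,\Pi V-\Pi V\,M=\Pi(LV-VM)=\Oc(h^{K/2})$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo1}}

By Proposition~\ref{resolvent}, for small $h$ the spectrum of $L$ in $D(0,C)$ is
enclosed by small circles $\gamma$ around the finitely many eigenvalues of $Q$ in
this disc. It is enough to consider one such eigenvalue $\lambda$.

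By Lemma~\ref{formal}, $\Delta_j(z)=\det(z-\sum_lh^{l/2}M_{j,l})$ is a monic
polynomial of degree $\dim E_j$, with coefficients in $\C[[h]]$, and it reduces to
a power of $z-\lambda$ at $h=0$. We use Puiseux's theorem in the following form:
a root of a monic irreducible polynomial of degree $\nu$ over $\C[[h]]$ belongs to
$\C[[h^{1/\nu}]]$; see \cite[Chapter~IV, \S2]{Se}. Thus the roots of $\Delta_j$
are formal series $\lambda+\sum_{l\geq1}c_lh^{l/\nu}$, with $\nu\leq\dim E_j$.

Let $\zeta_1,\dots,\zeta_D$, where $D=\dim E$, be the roots of
$\Delta_1\cdots\Delta_N$, with repetitions. Let $\zeta_i^K$ be the sum of the terms
of $\zeta_i$ of order less than $K$ in $h$. Proposition~\ref{matrix}, applied with
$2K$ in place of $K$, shows that for bounded $z$,
$$
\det\big(z-L|_{\Ran\Pi}\big)=\prod_{i=1}^D(z-\zeta_i^K)+\Oc(h^K).
$$
Take $\kappa>0$ so large that any two distinct series $\zeta_i$ differ at an order
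less than $\kappa$, and take $K>\kappa D$. For small $h$, the product has modulus
at least $h^{\kappa D}$ on the circle $|z-\zeta_i^K|=h^\kappa$. By Rouch\'e's
theorem, the number of eigenvalues of $L$ inside this circle equals the
multiplicity of the root $\zeta_i$. The discs attached to distinct series are
disjoint, and those for a larger $\kappa$ lie inside those for a smaller one when
$h$ is small. So the $D$ eigenvalues can be labelled, independently of $\kappa$, in
such a way that the $i$th has the asymptotic expansion $\zeta_i$.

Since $\dim E_j=N_{j,k}$ when $\lambda=\lambda_{j,k}+p_1(X_j)$, this is
(\ref{exp}). \hfill$\Box$

\subsection{An example concerning the exponents}\label{example}

Let $n=2$, $m=\langle X\rangle^2$, and
$$
P(X;h)=p_0(X)=x_1^2+\xi_1^2+2(x_2^2+\xi_2^2)+\psi(x)\,x_1^2x_2 ,
$$
where $\psi\in C_0^\infty(\R^2;[0,1])$ equals $1$ near $0$ and is supported in
$|x|\leq1/2$. Then $p_0\geq|X|^2/2$, and Theorem~\ref{theo1} applies with $N=1$.
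The operator $Q$ is selfadjoint, with eigenvalues $3+2(\alpha_1+2\alpha_2)$. The
eigenvalue $11$ has multiplicity $3$, with eigenfunctions $\phi_{(4,0)}$,
$\phi_{(2,1)}$, $\phi_{(0,2)}$. In one variable,
$\langle y\phi_k,\phi_{k+1}\rangle=\sqrt{(k+1)/2}$ and
$\langle y^2\phi_k,\phi_{k+2}\rangle=\frac12\sqrt{(k+1)(k+2)}$. So in this basis
(\ref{rec}) gives
$$
M_{1,1}=\pi\,y_1^2y_2\big|_E=\frac1{\sqrt2}
\begin{pmatrix}0&\sqrt3&0\\ \sqrt3&0&1\\ 0&1&0\end{pmatrix},
$$
whose eigenvalues are $0$ and $\pm\sqrt2$. By Proposition~\ref{matrix} with $K=2$,
the operator $P$ has eigenvalues $h(11\pm\sqrt2\,h^{1/2}+\Oc(h))$. These have no
expansion in powers of $h^{1/3}$.

\section{Proof of Theorem~\ref{theo2}}\label{last}

We use Proposition~\ref{main} in case (I), with $k=k_0$. By (\ref{size}) and
Lemma~\ref{brackets}, there are $C_1\geq1$ and $0<c\leq1/2$ such that
$|p|\leq C_1d^2$ and $\Theta_{k_0}\geq c\,d^2$ everywhere. Let $z$ satisfy
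(\ref{Omega}), with $C_0$ as in Lemma~\ref{bounded} and $C\geq2C_1$, and take
$r=|z|/(2C_1)\geq h$.

The set $A$ is then all of $\{d^2\geq r\}$. At a point where $d^2<r$, we have
$|p-z|\geq|z|/2\geq r\geq c(r+d^2)$, so the point lies in $B$. Hence
$A\cup B=\R^{2n}$, and the left hand side of (\ref{maineq}) is $\norm{u}^2$. Put
$\mu_0=h^{\frac{2k_0}{2k_0+1}}|z|^{\frac1{2k_0+1}}$, which is a constant multiple
of $\mu$. By Lemma~\ref{bounded},
$$
\norm{u}^2\leq\frac{\Oc(1)}{\mu_0}\norm{(P-z)u}\norm{u}
+\Oc(1)\Big(\frac h{\mu_0}+\frac{(\Re z)_+}{\mu_0}
+\Big(\frac h{|z|}\Big)^{1/2}\Big)\norm{u}^2,
$$
with constants independent of $C$. By (\ref{Omega}), the last bracket is at most
$C^{-1/(2k_0+1)}+C^{-1}+C^{-1/2}$. If $C$ is large enough, the last term is
absorbed by the left hand side, and we obtain (\ref{sub}). \hfill$\Box$

\appendix
\section{Appendix on wave packets}

For fixed $x$, the function $\xi\mapsto W_\theta u(x,\xi)$ is, up to a factor of
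modulus one, the unitary semiclassical Fourier transform of
$y\mapsto h^{-n/4}u(y)\overline{\theta}((y-x)/\sqrt h)$. It follows that
$W_\theta u\in\Sc(\R^{2n})$ when $u,\theta\in\Sc$, and Plancherel's formula gives
\begin{equation}\label{iso}
\norm{W_\theta u}_{L^2(\R^{2n})}=\norm{\theta}\norm{u}.
\end{equation}
Let $\tau_Y$ be the operator (\ref{UX}) at the point $Y$, with $h=1$. Directly from
the definition,
\begin{equation}\label{group}
U_{X+\sqrt hY}=e^{i\vartheta}\,U_X\tau_Y
\end{equation}
for some real $\vartheta$. Moreover $\langle v,\tau_Y\theta\rangle\to0$ as
$|Y|\to\infty$, when $v,\theta\in\Sc$.

Differentiation of (\ref{UX}) gives
$$
\partial_{x_i}U_X\phi=-\frac{i\xi_i}{2h}U_X\phi-\frac i{\sqrt h}U_X(D_i\phi),\qquad
\partial_{\xi_i}U_X\phi=\frac{ix_i}{2h}U_X\phi+\frac i{\sqrt h}U_X(y_i\phi).
$$
So if $b$ is real, $H_bWu=i\beta\,Wu+ih^{-1/2}\,b'\cdot W_1u$ for a real function
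$\beta$, and therefore
\begin{equation}\label{deriv}
\frac h2\,H_b|Wu|^2=\Re\big(i\sqrt h\,(b'\cdot W_1u)\,\overline{Wu}\big).
\end{equation}

\begin{lemma}\label{window}
Let $X\mapsto\theta_X\in L^2$ be continuous, with values in a bounded subset of
$\Sc$. Then $X\mapsto W_{\theta_X}u(X)$ has $L^2$ norm at most $\Oc(1)\norm{u}$,
with a constant depending only on that subset.
\end{lemma}

\begin{proof}
Expand $\theta_X=\sum_\alpha c_\alpha(X)\phi_\alpha$ in Hermite functions. Then
$|c_\alpha(X)|\leq\Oc(1)\langle\alpha\rangle^{-n-1}$, and so
$|W_{\theta_X}u(X)|\leq\Oc(1)\sum_\alpha\langle\alpha\rangle^{-n-1}
|W_{\phi_\alpha}u(X)|$. Now apply (\ref{iso}) to each term.
\end{proof}

\end{document}
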